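\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\di}{\partial}
\newcommand{\dib}{\bar\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\begin{document}
\title[Complex tangential submanifolds]{Complex tangential submanifolds of $q$-convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinton and Zampieri state that a smooth $q$-convex boundary has contact of infinite order with the complexification of any complex tangential submanifold $M$ of CR dimension $q$ and finite bracket type. We show that this is false for $q=2$, even for real analytic boundaries and the Euclidean metric, so it cannot be proved as stated. We give a short proof of the sharp corrected statement. The contact is infinite at every point near which the trace of the Levi form of $M$ is not identically zero. It is infinite at all points if $q=1$ or if the CR dimension exceeds $q$. In the remaining case, every germ $M$ lies in a $q$-convex boundary for which the contact has order two. The subelliptic estimate that was deduced from the original statement fails as well.

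\noindent
32F10, 32T25, 32V40, 32W05
\end{abstract}
\maketitle

\section{Contact of infinite order and the trace of the Levi form}
\label{s1}

Fix a smooth Hermitian metric on $\C^n$ and a smooth domain $\Om=\{r<0\}$, with $dr\ne0$ on $b\Om$. We regard real tangent vectors as elements $X=(X^1,\dots,X^n)$ of $\C^n$, so that the complex structure $J$ is multiplication by $i$. For a real function $f$ we write
\[
\di f(X)=\sum_j f_{z_j}X^j,\qquad L_f(X,Y)=\sum_{j,l}f_{z_j\bar z_l}X^j\overline{Y^l}.
\]
In this notation, Cartan's formula reads
\begin{equation}
\label{cartan}
\di f([X,Y])=X\big(\di f(Y)\big)-Y\big(\di f(X)\big)+2i\im L_f(X,Y).
\end{equation}
The boundary is \emph{$q$-convex} if $\tr_PL_r\ge0$ for all complex $q$-planes $P\subset T^\C b\Om$ (cf.\ \cite{H91}). For $q=1$ this is pseudoconvexity.

Let $M\subset b\Om$ be a smooth CR submanifold of CR dimension $m\ge q$ and CR codimension $p$. It is \emph{complex tangential} if $TM\subset T^\C b\Om$. In that case $L_r$ vanishes on $T^\C M$ by \eqref{cartan}, so the inequality defining $q$-convexity cannot be taken strict. It is of \emph{finite bracket type} if the sections of $T^\C M$ and their iterated brackets span $TM$ at every point.

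We recall the complexification of a manifold of finite bracket type. Near $z_o\in M$, a complex linear projection $\pi$ onto $T_{z_o}M+JT_{z_o}M\simeq\C^N$, $N=m+p$, is a CR diffeomorphism from $M$ to a generic submanifold $M_0\subset\C^N$. By Tumanov's theorem, its inverse extends holomorphically to a wedge with edge $M_0$, and the extension is smooth up to the edge (\cite{T88}, \cite[Chapters VII, VIII]{BER99}). The image of the wedge is the \emph{wedge complexification} $\W$. We continue the extension to a smooth map $F$ on a full neighborhood, with $\pi\circ F=\mathrm{id}$. The only property of $F$ that we need is that
\begin{equation}
\label{flat}
\dib F\ \text{vanishes to infinite order along }M_0.
\end{equation}
If $M$ is real analytic, we take $F$ holomorphic. The \emph{order of contact} of $\W$ with $b\Om$ at $z_o$ is the order of vanishing of $r\circ F$ at $\pi(z_o)$.

For pseudoconvex boundaries, the fact that this order is infinite goes back to Diederich and Forn\ae ss \cite[Proposition 3]{DF78}. It is the key step in the termination of Kohn's algorithm \cite{K79} on real analytic boundaries. See \cite{BF81} and \cite{S10} for later treatments, and Zaitsev \cite[\S6]{Z24} for a formal version. Theorem 1.1 of Pinton and Zampieri \cite{PZ12} asserts the same conclusion for $q$-convex boundaries and $m=q$. That assertion is false.

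\begin{Exa}
\label{e1}
In $\C^4$, with $z_j=x_j+iy_j$, put
\[
\rho=x_3+|z_1|^2-|z_2|^2,\qquad r=x_4+\cosh\rho-1,\qquad M=\{z_4=\rho=0\}.
\]
Then
\[
L_r=\sinh\rho\,(|dz_1|^2-|dz_2|^2)+\cosh\rho\,|\di\rho|^2.
\]
In the metric for which $dz_1,dz_2,\di\rho,\di r$ are orthonormal, the eigenvalues of $L_r$ on $T^\C b\Om$ are $\pm\sinh\rho$ and $\cosh\rho$. Their pairwise sums are $0$ and $e^{\pm\rho}$, so $b\Om$ is $2$-convex. The manifold $M$ has CR dimension $2$. It is of finite bracket type, being a Levi nondegenerate hypersurface of $\{z_4=0\}$. It is complex tangential, since $\di r=\frac12dz_4$ on $M$. But $\W$ is open in $\{z_4=0\}$, where $r=\cosh\rho-1$. The contact has order two.
\end{Exa}

The gap in \cite[\S2]{PZ12} is in the case of even order. There a unit vector $L_{0,1}$ is replaced by the normalization of $(1-t)L_{0,1}+t^2L_{1,i}$, and a trace is claimed to change by a nonzero multiple of $t$. The normalization cancels the factor $1-t$, so the change is only $O(t^2)$.

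To correct the statement, take a local orthonormal frame $X_1,\dots,X_m$ of the complex bundle $T^\C M$ and put
\[
\TT=\sum_j[X_j,JX_j]\quad\text{modulo }T^\C M.
\]
This is the trace of the Levi form of $M$. Indeed, if $\rho$ is real and vanishes on $M$, then \eqref{cartan} gives
\begin{equation}
\label{trace}
\di\rho(\TT)=-2i\tr_{T^\C M}L_\rho .
\end{equation}
In particular $\TT$ does not depend on the frame. We call $z_o\in M$ \emph{exceptional} if $m=q$, $p>0$, and $\TT$ vanishes on a neighborhood of $z_o$ in $M$.

\begin{Thm}
\label{t1}
Suppose that $b\Om$ is $q$-convex, and that $M\subset b\Om$ is a complex tangential CR submanifold of finite bracket type and CR dimension $m\ge q$. Then $\W$ has contact of infinite order with $b\Om$ at every point of $M$ that is not exceptional.
\end{Thm}

There are no exceptional points if $m>q$. There are none if $q=1$ either: when $m=1$, the vanishing of $\TT$ makes $T^\C M$ involutive, which forces $p=0$. So the theorem contains the whole pseudoconvex case.

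The proof is in Section~\ref{s2}. It needs no multitype, no adapted coordinates and no separate treatment of odd orders. Its scheme is due to Zaitsev \cite{Z24}, in the formal pseudoconvex setting: one exploits the parity of the order of contact, and shows that certain ``complex-supertangent'' vector fields form a Lie algebra. We carry this out in a single induction, in which positivity is used once, to make a trace of odd order vanish. The passage to $q$-convexity rests on this use of traces and on the additional direction supplied by $\TT$.

No exceptional point can be added to the conclusion. In the next statement, the inequality $p<n-q$ is necessary for $M$ to be complex tangential to any hypersurface.

\begin{Thm}
\label{t2}
Let $M\subset\C^n$ be a CR submanifold of finite bracket type, of CR dimension $q$ and CR codimension $p$, with $0<p<n-q$. Assume that $\TT=0$ near $z_o\in M$. Then there is a bounded smooth $q$-convex domain $\Om$ such that, near $z_o$,
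\begin{itemize}
\item[(i)] $M$ lies in $b\Om$ and is complex tangential;
\item[(ii)] the contact of $\W$ with $b\Om$ has order two at each point of $M$;
\item[(iii)] $b\Om$ contains no complex manifold of dimension $q$.
\end{itemize}
If $M$ is real analytic, so is $b\Om$ near $z_o$.
\end{Thm}

This is proved in Section~\ref{s3}. Theorem~\ref{t1} gives the following substitute for the real analytic part of \cite[Corollary 1.2]{PZ12}.

\begin{Cor}
Let $b\Om$ be real analytic and $q$-convex, and let $V\subset b\Om$ be a real analytic submanifold. Suppose that the intersection $\mathcal N$ of $T^\C V$ with the kernel of the Levi form of $b\Om$ has complex dimension at least $d$ at every point. If $d>q$ or $d=q=1$, then $b\Om$ contains a complex manifold of dimension at least $d$.
\end{Cor}

\begin{proof}
Pass to an open part of $V$ where $\mathcal N$ and the distribution generated by its brackets have constant rank, and let $M$ be a leaf of the latter. By \eqref{cartan} and induction on their length, $\di r$ annihilates all iterated brackets of sections of $\mathcal N$. So $M$ is complex tangential. An open part of $M$ is CR. Since $\mathcal N\subset T^\C M$, it has finite bracket type and CR dimension at least $d$. By Theorem~\ref{t1}, the real analytic function $r\circ F$ vanishes identically.
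\end{proof}

Theorem 1.4 of \cite{PZ12} asserts a subelliptic estimate
\begin{equation}
\label{sub}
\|\alpha\|_\epsilon^2\lesssim Q(\alpha,\alpha):=\|\dib\alpha\|^2+\|\dib^*\alpha\|^2+\|\alpha\|^2
\end{equation}
for smooth $(0,q)$-forms $\alpha\in D_{\dib^*}$ supported near a point where $b\Om$ is real analytic, is $q$-convex and contains no complex $q$-manifold. Our second example, in the Euclidean metric, disproves this too.

\begin{Exa}
\label{e2}
Near $0\in\C^4$ let $M=\{z_4=\rho=0\}$, where
\[
\rho=x_3+\log\cos x_1-\log\cos x_2 .
\]
This is the tube over Scherk's minimal surface. With $a=\tan x_1$ and $b=\tan x_2$,
\[
2\di\rho=-a\,dz_1+b\,dz_2+dz_3,\qquad 4L_\rho=(1+b^2)|dz_2|^2-(1+a^2)|dz_1|^2 .
\]
The trace of $4L_\rho$ on $\C^3$ is $b^2-a^2$, and so is its value on the unit normal $(-a,b,1)/\sqrt{1+a^2+b^2}$. Hence $\TT=0$ by \eqref{trace}. The Levi form of $M$ is nondegenerate at $0$, so $M$ has finite bracket type, and Theorem~\ref{t2} applies with $q=2$, $p=1$. Near $0$ its proof gives the real analytic defining function
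\[
r=x_4+\Psi,\qquad \Psi=(1+A|z|^2)(\rho^2+|z_4|^2),
\]
for a large constant $A$. Thus \cite[Theorem 1.1]{PZ12} fails in the Euclidean metric as well.

To test \eqref{sub} we use forms with a holomorphic peak factor, a standard device (cf.\ \cite{C83}). Choose orthonormal $(1,0)$ fields $Z_1,Z_2$ with $Z_jr\equiv0$ that span $T^{1,0}M$ along $M$, and let $\omega_1,\omega_2$ be their metric duals. As $Z_j$ is tangent to $M$, we have $Z_j\Psi=O(\Psi)$. Therefore $Z_jz_4=-2Z_j\Psi=O(|x_4|)$ on $\Om$, where $0\le\Psi<-x_4$. Let $\zeta$ be a cutoff with arbitrarily small support, equal to $1$ near $0$, and put
\[
\alpha_\tau=\zeta e^{\tau z_4}\,\bar\omega_1\wedge\bar\omega_2\in D_{\dib^*}.
\]
On $\Om$ we have
\[
|\alpha_\tau|+|\dib\alpha_\tau|+|\dib^*\alpha_\tau|\lesssim(1+\tau|x_4|)e^{\tau x_4}.
\]
Using $\rho$ as a coordinate in place of $x_3$, we see that the slice $\Om\cap\{x_4=-s\}$ has volume comparable to $s$ in a fixed small neighborhood of $0$, as $s\to0^+$. Hence, for large $\tau$,
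\[
Q(\alpha_\tau,\alpha_\tau)\lesssim\int_0^\infty(1+\tau s)^2e^{-2\tau s}s\,ds\lesssim\tau^{-2}\lesssim\|\alpha_\tau\|^2.
\]
The forms $\alpha_\tau/\|\alpha_\tau\|$ have norm one and bounded energy, and they tend to $0$ pointwise in $\Om$. By Rellich's lemma, \eqref{sub} holds for no $\epsilon>0$.
\end{Exa}

\section{Proof of Theorem~\ref{t1}}
\label{s2}

If $p=0$, then $M_0$ is open and $r\circ F=0$. Let $p>0$. The points of infinite contact form a closed subset of $M$, so we may work on a small piece of $M$ on which either $m>q$ or $\TT$ has no zeros.

Let $P$ be any complex $q$-plane at a point $z$ near $M$, and let $|\di r|_P$ denote the norm of the restriction of $\di r$ to $P$. The pair $(z,P)$ is within distance $O(|r|+|\di r|_P)$ of a pair $(z',P')$ with $z'\in b\Om$ and $P'\subset T^\C_{z'}b\Om$. The trace is a Lipschitz function of the pair, so $q$-convexity gives
\[
\tr_PL_r\ge-C(|r|+|\di r|_P).
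\]
Put $u=r\circ F$, and pull the metric back to $\C^N$ by the complex linear part $F'$ of $dF$. By \eqref{flat}, $\di u$ and $L_u$ agree to infinite order along $M_0$ with the pullbacks of $\di r$ and $L_r$ by $F'$. From now on we write $M$ for $M_0$. For every $k$ and every complex $q$-plane $P\subset\C^N$ we then have
\begin{equation}
\label{ineq}
\tr_PL_u\ge-C_k\big(|u|+|\di u|_P+\dist(\cdot,M)^k\big).
\end{equation}

We write $g=O^k$ if the smooth function $g$ vanishes to order at least $k$ along $M$. Equivalently, $g(x+tv)=O(t^k)$ for all $x\in M$ and $v\in\C^N$, where $t$ is real. A vector field maps $O^k$ to $O^{k-1}$, and a field tangent to $M$ maps $O^k$ to $O^k$. Along $M$, the image of $dF$ lies in $T^\C b\Om$ by complex tangency, so $u=O^2$. It is therefore enough to prove that
\[
u=O^k\ \text{ with $k\ge2$ even}\quad\Longrightarrow\quad u=O^{k+2}.
\]

Assume that $u=O^k$, and consider the space of smooth vector fields
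\[
\E=\{X:\ \di u(X)=O^k\}.
\]
It is a module over the complex valued smooth functions. Its values at $x\in M$ form a complex subspace $E_x\subset\C^N$. Since $2\di u(X)=Xu-i(JX)u$, the space $\E$ contains every extension of a section of $T^\C M$. Thus $T^\C_xM\subset E_x$.

\smallskip
\emph{Step 1: the leading part of $L_u$ has trace zero on each $q$-plane of $E_x$.}
For $X\in\E$ and any field $Y$,
\[
L_u(X,Y)=\sum_l\overline{Y^l}\Big(\di_{\bar z_l}\big(\di u(X)\big)-\di u(\di_{\bar z_l}X)\Big)=O^{k-1}.
\]
Fix $x\in M$ and $v\in\C^N$, and define $B(X,Y)$ by
\[
L_u(X,Y)(x+tv)=t^{k-1}B(X,Y)+O(t^k).
\]
The preceding formula shows that $B(X,Y)$ depends on $Y$ only through $Y(x)$. By Hermitian symmetry, $B$ induces a Hermitian form on $E_x$.

Let $Y_1,\dots,Y_q\in\E$ be orthonormal at $x$, and apply \eqref{ineq} to their span at $x+tv$. Their Gram matrix there is $I+O(t)$, and the right side of \eqref{ineq} is $O(t^k)$. Hence
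\[
t^{k-1}\sum_jB(Y_j,Y_j)\ge-Ct^k
\]
for small $t$ of either sign. Since $k-1$ is odd, $\sum_jB(Y_j,Y_j)=0$.

\smallskip
\emph{Step 2: $L_u(X,Y)=O^k$ for all $X,Y\in\E$.}
We first check that $\dim_\C E_x>q$. This is clear if $m>q$. If $m=q$, extend an orthonormal frame $X_1,\dots,X_q$ of $T^\C M$ to a neighborhood. Step 1, applied for all $x$ and $v$, gives $\sum_jL_u(X_j,X_j)=O^k$. The fields $X_j$ and $JX_j$ belong to $\E$ and are tangent to $M$, so \eqref{cartan} gives $\sum_j[X_j,JX_j]\in\E$. The value of this field at $x$ is not in $T^\C_xM$, because $\TT(x)\ne0$.

Thus $B$ has more than $q$ eigenvalues, and any $q$ of them add up to zero. They are therefore all equal, and all zero. So $B=0$ for every $x$ and $v$, as claimed.

\smallskip
\emph{Step 3: $\E$ contains every vector field.}
If $X,Y\in\E$ are tangent to $M$, then all three terms on the right of \eqref{cartan}, with $f=u$, are $O^k$. So the fields of $\E$ tangent to $M$ form a Lie algebra. By finite bracket type their values span $T_xM$ at each $x\in M$. As $M$ is generic, $E_x=\C^N$. Hence the module $\E$ contains a frame near each point of $M$, and so it contains all fields. Together with Step 2, this gives
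\[
du=O^k,\qquad \di\dib u=O^k .
\]

To conclude, note that $u=O^{k+1}$, and let $h$ be the homogeneous part of degree $k+1$ of the Taylor series of $u$ at $x\in M$. From $\di\dib u=O^k$ we get $\di\dib h=0$, so the polynomials $h_{z_j}$ are holomorphic. They vanish on $T_xM$, because $u_{z_j}=h_{z_j}(\cdot-x)+O(|\cdot-x|^{k+1})$ vanishes on $M$. A holomorphic polynomial that vanishes on a generic real subspace is zero. Since $h$ is real, $h=0$. Thus $u=O^{k+2}$. \qed

\section{Proof of Theorem~\ref{t2}}
\label{s3}

We use a weighted squared distance to $M$. Squared distances are a familiar source of functions with partially positive Hessian (cf.\ \cite[\S11]{HL08}). Here the trace degenerates on $T^\C M$, and the weight compensates for this.

Choose affine coordinates with $z_o=0$ and $\pi(z)=(z_1,\dots,z_N)$. Since $N=q+p<n$, we can put $f(z)=z_n-F_n(\pi(z))$. Then $f\circ F=0$, $\di f\ne0$, and $\dib f$ vanishes to infinite order along $M$. Let $\rho_i$ be real defining functions for $M$ in $\C^n$, with independent differentials, and set
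\[
\psi=\sum_i\rho_i^2,\qquad r=\re f+(1+A|z|^2)\psi .
\]
Along $M$ we have $r=0$ and $2\di r=df$, which annihilates $TM$. This gives (i). The function $r\circ F$ is comparable to $\dist(\cdot,M_0)^2$, and $p>0$, which gives (ii). If $M$ is real analytic, we take the $\rho_i$ real analytic, and then so is $r$.

We claim that, for large $A$ and on a small ball about $0$,
\begin{equation}
\label{qpsh}
\tr_PL_r\ge\psi\quad\text{for every complex $q$-plane }P.
\end{equation}
Put $s^2=\sum_i|\di\rho_i|_P^2$. At $z'\in M$ the common kernel of the $\di\rho_i$ is the $q$-plane $T^\C_{z'}M$. Hence $(z,P)$ is within distance $O(\psi^{1/2}+s)$ of a pair $(z',T^\C_{z'}M)$. At such a pair the trace of each $L_{\rho_i}$ is zero, by \eqref{trace}. It follows that $\tr_PL_{\rho_i}=O(\psi^{1/2}+s)$, and so
\[
\tr_PL_\psi=2s^2+2\sum_i\rho_i\tr_PL_{\rho_i}\ge s^2-C\psi .
\]
Where $A|z|^2\le1$, the product rule now gives
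\[
\tr_PL_{(1+A|z|^2)\psi}\ge s^2-2C\psi-C'A|z|\psi^{1/2}s+cA\psi,
\]
with positive constants $c,C,C'$ independent of $A$. Fix $A$ with $cA\ge2C+3$, and shrink the ball so that $C'A|z|\le2$. Since $2\psi^{1/2}s\le s^2+\psi$, the right side is at least $2\psi$. Finally, $L_{\re f}$ vanishes to infinite order along $M$, so $|\tr_PL_{\re f}|\le\psi$ on a smaller ball. This proves \eqref{qpsh}.

Let $S\subset\{r=0\}$ be a complex $q$-manifold in this ball. Then $L_r$ vanishes on $TS$, so $\psi=0$ on $S$ by \eqref{qpsh}. Thus $S\subset M$, and $TS=T^\C M$ along $S$. All brackets of sections of $T^\C M$ are then tangent to $S$, which contradicts finite bracket type because $p>0$. This proves (iii).

It remains to close up the domain. Suppose that \eqref{qpsh} and $dr\ne0$ hold for $|z|\le2\eta$. Let $\chi$ be a smooth convex function, zero on $(-\infty,\eta^2]$ and positive on $(\eta^2,\infty)$, and put $\tilde r=r+K\chi(|z|^2)$. For $K>0$ the added term is plurisubharmonic, so $\tilde r$ also satisfies \eqref{qpsh}. By Sard's theorem, we can choose $K$ to be a regular value of $-r/\chi(|z|^2)$ on $\{\eta<|z|<2\eta\}$, so large that $\tilde r>0$ on $\{|z|=2\eta\}$. Then $d\tilde r\ne0$ where $\tilde r=0$. We take for $\Om$ the component of $\{|z|<2\eta,\ \tilde r<0\}$ that has $0$ in its boundary. \qed

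\end{document}
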